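\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\SSS}{\mathcal S}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ee}{\mathbf e}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\JL}{\operatorname{JL}}
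\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Asai $L$-values and inner forms]{Whittaker rational structures and Asai $L$-values\\ for the inner forms of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra of index $d$ over a CM field.
For $d=1$, Grobner, Harris and Lapid related the residue and the value of the Asai $L$-functions at $s=1$ to rational structures on the cuspidal cohomology of $\GL_m(D)$.
We prove these relations, up to algebraic factors, for every $D$, provided that the weight is sufficiently regular in terms of $d$.
The main step, which needs no self-duality, is that the Jacquet--Langlands correspondence preserves the periods in the top and bottom degrees.
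If $d$ is odd and $D$ is Galois invariant, we obtain the resulting formula for the norm of a rational class in all weights.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$ and Galois involution $\theta$.
Let $\Pi$ be a cohomological cuspidal representation of $\GL_n(\A_E)$ with $\Pi^\theta\cong\Pi^\vee$.
Of the two factors in
\begin{equation}\label{factor}
L(s,\Pi\times\Pi^\vee)=L(s,\Pi,\As^{\varepsilon})\,L(s,\Pi,\As^{-\varepsilon}),\qquad \varepsilon=(-1)^{n-1},
\end{equation}
the first has a simple pole at $s=1$ and the second is finite and non-zero there.
Grobner, Harris and Lapid \cite[Thms.\ 6.4 and 7.1]{GHL} showed that this residue and this value compare the rational structure of the Whittaker model with those of the cohomology in the top degree $t$ and the bottom degree $b$.
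They assumed that an archimedean period does not vanish.
Since then, Sun has developed general methods for such non-vanishing statements \cite{Su1,Su2}, Grobner and Lin have determined the archimedean factor in degree $b$ under additional assumptions \cite{GL}, and Wang has computed the archimedean period exactly \cite{Wan}.

These results concern the split group.
Let now $D$ be a central division algebra of index $d$ over $E$, and let $\sigma$ be a cuspidal representation of $\GL_m(D)$, $n=md$, with Jacquet--Langlands transfer $\Pi$.
Cohomology still provides $\sigma$ with rational structures \cite{GR}.
However, for $d>1$ there is no Whittaker coefficient in the usual sense, and unless $D$ descends to $F$ there is no Galois period either.

The purpose of this paper is to prove the theorems of \cite{GHL} for an arbitrary $D$.
We define a Whittaker rational structure on $\sigma$ by means of the Speh representation of $\GL_n(D)$ built from $d$ copies of $\sigma$.
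This gives periods $p_t(\sigma)$ and $p_b(\sigma)$, which are the usual ones if $d=1$.
Our main result, Theorem \ref{thm:Asai}, says that
\begin{equation}\label{main}
p_t(\sigma)\sim\Res_{s=1}L(s,\Pi,\As^\varepsilon),\qquad p_b(\sigma)\sim L(1,\Pi,\As^{-\varepsilon}).
\end{equation}
Here and below, $L$-functions include their archimedean factors and $\sim$ means equality up to $\Qb^\times$.
There is no non-vanishing hypothesis and no condition at the finite places.
For $d>1$ we assume that the highest weight $\mu$ of the coefficient system satisfies $\mu_i-\mu_{i+1}\ge2\lceil d/2\rceil-1$ at each embedding of $E$.
For a quaternion algebra this just means that $\mu$ is regular.
The theorem also covers the cuspidal representations whose transfer is residual.

One consequence can be stated without Whittaker structures.
If $\omega$ is the harmonic form representing a non-zero $\Qb$-rational class of degree $b$ attached to $\sigma$, then
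\begin{equation}\label{norm}
\|\omega\|^2\sim\frac{\Res_{s=1}L(s,\Pi,\As^\varepsilon)}{L(1,\Pi,\As^{-\varepsilon})}.
\end{equation}
For $m=1$ this is a statement about compact locally symmetric spaces.

We deduce \eqref{main} from the relations $p_b(\sigma)\sim p_b(\Pi)$ and $p_t(\sigma)\sim p_t(\Pi)$, which hold whether or not $\Pi$ is conjugate self-dual (Theorem \ref{thm:JL}).
In particular, $\|\omega\|^2$ is the same for $\sigma$ and for $\Pi$, up to $\Qb^\times$.
This is predicted by the conjecture of Prasanna and Venkatesh \cite{PV}, according to which $\|\omega\|^2$ is a regulator of the adjoint motive.
For $n=2$ the question can be approached through Waldspurger's formula for toric periods, but no such formula is available for larger $n$.

The proof is based on Rankin--Selberg integrals over $D$.
The idea that transfers of Speh representations play the role of generic representations is due to Cai \cite{Ca}.
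The $p$-adic integrals were introduced by Lapid and Mao \cite{LM} (see also \cite{AKY}), who proposed a divergent global integral as well.
We make the latter converge by a choice of data at one place.
We compute the local integrals with Jacquet's recursion \cite{Ja}, as Ishii and Miyazaki \cite{IM} did for $d=1$.
We then compare modular symbols for $\GL_{n+1}(D)\times\GL_n(D)$ with the classical ones (see \cite{Ra}).
As in \cite{GL}, the auxiliary representations come from automorphic induction.

One would like to remove the condition on $\mu$.
We are not able to do this for general $D$, since for small weights the Speh representation is not cohomological.
In Theorem \ref{thm:allweights} we use the work of Matringe, Offen and Yang \cite{MOY} to prove \eqref{norm} in all weights whenever $\sigma$ has a non-zero period over an inner form of $\GL_n/F$ which is split at infinity.
This is always the case if $d$ is odd and $D^\theta\cong D$.
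Unlike \cite{GHL}, we work over $\Qb$ and do not keep track of fields of definition.

\section{Notation and conventions}

\subsection{The groups}
Put $r=[F:\Q]$ and $\A=\A_E$, and let $\psi$ be the standard character of $E\bs\A$.
Let $G_m=\GL_m(D)$.
We write $\det$ and $\tr$ for the reduced norm and trace and put $\nu=|\det|$.
Characters of $\GL_1$ are regarded as characters of $G_m$ through $\det$.
Let $N_m$ be the group of upper unitriangular matrices over $D$, with the character $\psi(u)=\psi(\sum\tr u_{i,i+1})$.
Let $P_m$ be the stabilizer of the row vector $\ee_m=(0,\dots,0,1)$, and embed $G_{m-1}$ in $P_m$ as usual.

For each archimedean place $w$ we fix an embedding $E\to\Qb\subset\C$ inducing $w$ and an isomorphism $D\otimes_E\Qb\cong M_d(\Qb)$.
Thus $G_m(E_w)=\GL_{md}(\C)$.
We put $K_\infty=\prod_wU(md)$, and let $A_G\cong\R_+$ be the group of positive scalars.
From now on, \emph{rational} means defined over $\Qb$, unless it refers to a rational function.
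This applies in particular to vectors in algebraic representations of these groups and to maps between them.

\subsection{Measures}
Haar measures matter only up to $\Qb^\times$.
Compact open subgroups of totally disconnected groups have algebraic volume.
At the archimedean places we use the Iwasawa decomposition, with the Lebesgue measure on the unipotent part, $\prod dx_i/x_i$ on the positive diagonal matrices, and the probability measure on the compact part.
The induced measures on the symmetric spaces come from rational volume forms.
Up to algebraic factors, these conventions agree with those of \cite{GHL} and give volume one to adelic quotients of unipotent groups.
The Petersson product $\langle\cdot,\cdot\rangle$ is taken over $A_GG_m(E)\bs G_m(\A)$.

\subsection{The Jacquet--Langlands correspondence}\label{sec:JL}
For a unitary cuspidal representation $\Pi$ of $\GL_n(\A)$, let $\Sp(\Pi,k)$ be the associated discrete representation of $\GL_{nk}(\A)$.
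We use the following results of \cite[\S5]{Ba} and \cite[\S18]{BR}.
The discrete spectrum of $G_m$ satisfies multiplicity one and strong multiplicity one, and $\JL$ maps it injectively to that of $\GL_{md}$.
There is a divisor $k(\Pi)$ of $d$ such that $\Sp(\Pi,k)$ is a transfer $\JL(\sigma)$ if and only if $k(\Pi)\mid k$.
Moreover, $\sigma$ is cuspidal if and only if $k=k(\Pi)$.
If $\Pi$ is induced from the Borel subgroup at each place where $D$ ramifies, then all local indices of $D$ divide $k(\Pi)$, so that $k(\Pi)=d$.

We always denote by $\Sigma$ the discrete representation of $G_n(\A)$ with
\[
\JL(\Sigma)=\Sp(\Pi,d).
\]
For local or global $L$-functions we put
\[
\LL_k(s,\cdot)=\prod_{j=0}^{k-1}L(s-j,\cdot),\qquad \LL_k^*=\Res_{s=k}\LL_k(s,\Pi\times\Pi^\vee).
\]
A superscript $S$ means that the factors at a finite set $S$ of \emph{finite} places are omitted.

\subsection{Rational structures}
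Throughout, $\Pi$ is \emph{of type} $l$.
By this we mean that for $w\mid\infty$ the representation $\Pi_w$ is induced from the characters $(z/\sqrt{z\bar z})^{l_{w,i}}$, where $l_{w,1}>\dots>l_{w,n}$ are integers whose parity is independent of $w$ and $i$.
By Clozel's purity lemma, every cohomological cuspidal representation has a twist of this form.

Let $\JL(\sigma)=\Sp(\Pi,k)$.
Then $\sigma_w$ is induced from the same characters, viewed on $\GL_k(\C)$.
The minimal $K_\infty$-type $\tau=\tau_\sigma$ occurs once in $\sigma_\infty$.
Its highest weight $\lambda$ consists of the $l_{w,i}$, each repeated $k$ times.
Put
\[
\M(\sigma)=\Hom_{K_\infty}(\tau,\sigma)\cong\sigma_f.
\]
A \emph{rational structure} on $\sigma$ is a $G_m(\A_f)$-stable $\Qb$-form $\N$ of $\M(\sigma)$.
Any two are homothetic.
By Schur's lemma, the non-zero numbers $\langle\alpha(v),\alpha'(v')\rangle$, with $\alpha,\alpha'\in\N$ and $v,v'\in\tau$ rational, have the same class in $\C^\times/\Qb^\times$.
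We denote it by $R(\N)$.

\section{Rational structures coming from cohomology}\label{sec:coh}

In this section $\JL(\sigma)=\Sp(\Pi,k)$ and $l_{w,i}-l_{w,i+1}\ge2k$.

\subsection{Cochains in the extreme degrees}
Choose $u\in\frac12\Z$ such that the numbers
\begin{equation}\label{beta}
\beta^\pm_{w,i}=\tfrac12\bigl(l_{w,i}-k(n+1-2i)\bigr)\pm u
\end{equation}
are integers.
Let $V_w^\pm$ be the representation of $\GL_{nk}$ whose highest weight consists of the $\beta_{w,i}^\pm$, each repeated $k$ times.
Let $g_w$ act on $V_w^+\otimes V_w^-$ through $(g_w,{}^t\bar g_w^{-1})$, and let $V=V_u$ be the tensor product over $w$.
It has the same central and infinitesimal characters as $\sigma_\infty\nu^u$.
Its complex conjugate is $V_{-u}^\vee$.

Let $\p=(\bigoplus_w\mathfrak{gl}_{nk})/\C$ be the complexified tangent space of the symmetric space.
Write $\p=\uu^-\oplus\mathfrak l\oplus\uu$ according to the block decomposition of type $(k,\dots,k)$, and put
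\[
b=\dim\uu=rk^2n(n-1)/2,\qquad t=\dim\p-b.
\]
Then $\lambda$ is the sum of the weight of $\wedge^b\uu$ and the highest weight of $V|_{K_\infty}$.
Evaluating weights on a strictly dominant block scalar matrix, we see that
\begin{equation}\label{nolow}
\lambda\text{ is not a weight of }\wedge^q\p\otimes V\text{ for }q<b.
\end{equation}
We also see that for $q=b,t$ it occurs once, and as a highest weight.
So for $q=b,t$ there is a rational $K_\infty$-projection $\mathrm{pr}_q:\wedge^q\p\otimes V\to\tau$, unique up to $\Qb^\times$.
The $\lambda$-component of $\mathrm{pr}_q(X\otimes\xi)$ is the product of the highest weight component of $\xi$ and the component of $X$ along $\wedge^b\uu$, resp.\ $\wedge^t(\mathfrak l\oplus\uu)$.

All $K_\infty$-types of $\sigma_\infty$ contain the weight $\lambda$, and all cochains are closed \cite[II.3.1]{BW}.
Hence $\alpha\mapsto\omega^q_\alpha=\nu^u\alpha\circ\mathrm{pr}_q$ identifies $\M(\sigma)$ with the relative Lie algebra cohomology of $\sigma\nu^u\otimes V^\vee$ in degree $q=b,t$.

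\subsection{The Betti structures}
Let $\SSS_m=G_m(E)\bs G_m(\A)/A_GK_\infty$.
Its cohomology is understood as a limit over the levels.
Let $H^q(\SSS_m,V^\vee)_\sigma$ be the generalized eigenspace for the Hecke eigenvalues of $\sigma\nu^u$ at almost all places.
It is a rational subspace.

\begin{prop}\label{prop:Betti}
The map $\alpha\mapsto[\omega_\alpha^q]$ is an isomorphism from $\M(\sigma)$ onto $H^q(\SSS_m,V^\vee)_\sigma$ for $q=b$.
If $\sigma$ is cuspidal, this also holds for $q=t$, and $H^q_c(\SSS_m,V^\vee)_\sigma\cong H^q(\SSS_m,V^\vee)_\sigma$ for all $q$.
\end{prop}

\begin{proof}
By \cite[Thm.\ 18]{Fr}, the cohomology is computed by automorphic forms.
Consider the forms in the generalized eigenspace of $\sigma$, modulo $\sigma$.
By \cite[Thm.\ 14]{Fr}, this quotient has a finite filtration whose graded pieces are direct summands of sums of representations
\[
\Ind\bigl(\sigma_1\nu^{s_1}\otimes\dots\otimes\sigma_h\nu^{s_h}\otimes Y\bigr),\qquad h>1,\quad s_1\ge\dots\ge s_h.
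\]
Here the $\sigma_j$ are discrete, and $Y$ is a union of iterated extensions of the trivial representation.
By \S\ref{sec:JL} and the classification theorem of Jacquet and Shalika, $\JL(\sigma_j)=\Sp(\Pi,k_j)$, and the segments of length $k_j$ centered at $s_j$ partition the segment of length $k$ centered at $0$.

If $\sigma$ is cuspidal there are no such pieces, so the eigenspace is the cohomology of $\sigma$ in all degrees.
Cuspidal classes lift to $H_c^q$ by \cite{Bo}, and the two eigenspaces have equal dimension at each level by Poincar\'e duality.

In general, we may replace $Y$ by $\C$, and it remains to show that the induced representation has no cohomology in degrees $\le b$.
At $w\mid\infty$ it is induced from the characters $z^{s_j+l_{w,i}/2}\bar z^{\,s_j-l_{w,i}/2}$ of $\GL_{k_j}(\C)$, ordered by $j$ first.
By \cite[III.3.3]{BW} its cohomology vanishes below the length of the relevant Kostant representative.
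To get this length, one counts the pairs of blocks, weighted by the product of their sizes, once if the exponent of $z$ decreases and once if that of $\bar z$ decreases.
Since $|s_j-s_{j'}|<k$, a pair with $i\ne i'$ is counted exactly once.
A pair with $i=i'$ is counted twice.
The sum over $w$ is $b+2rn\sum_{j<j'}k_jk_{j'}>b$.
\end{proof}

The rational classes therefore define a rational structure $\B_b(\sigma)$ and, for cuspidal $\sigma$, a rational structure $\B_t(\sigma)$.
Algebraic Hecke characters give rational classes of degree $0$.
Hence these structures do not depend on $u$, and they are compatible with twisting by unitary Hecke characters of some type $l$.
The class $R(\B_b(\sigma))$ is the left-hand side of \eqref{norm}.

For cuspidal $\sigma$, the Poincar\'e pairing of $\omega_\alpha^b$ (formed with $u$) and $\overline{\omega_{\alpha'}^t}$ (formed with $-u$) gives
\begin{equation}\label{PD}
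\langle\alpha(v),\alpha'(v)\rangle\in\Qb\qquad(\alpha\in\B_b(\sigma),\ \alpha'\in\B_t(\sigma),\ v\text{ rational}).
\end{equation}

\section{Local Rankin--Selberg integrals for Speh representations}\label{sec:local}

Until \S\ref{sec:ram}, let $w$ be archimedean, or a finite place where $D$ splits and $\psi$ is unramified.
We write $G_n$ for $G_n(E_w)=\GL_n(A)$, where $A=M_d(E_w)$, and $K$ for its standard maximal compact subgroup.

\subsection{Standard Whittaker functions}
Let $\chi=(\chi_1,\dots,\chi_n)$.
If $w\mid\infty$, we assume that $\chi_i(z)=(z/\sqrt{z\bar z})^{l_i}$ with $l_1\ge\dots\ge l_n$, and we order such characters by their exponents $l_i$.
If $w$ is finite, we assume that the $\chi_i$ are unramified with real exponents in $(-\frac12,\frac12)$, and all order conditions below are void.
The representation
\[
I(\chi)=\chi_n\times\dots\times\chi_1
\]
of $G_n$ is irreducible.
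When $\chi$ comes from $\Pi_w$, it is $\Sigma_w$, and it has a unique continuous $(N_n,\psi)$-equivariant functional up to a scalar \cite[Thm.\ 4]{CFGK}.
Let
\[
J(f)(g)=\int_{N_n}f(w_0ug)\psi(u)^{-1}\,du
\]
be the Jacquet integral, defined by holomorphic continuation (see \cite{Wal} for $w\mid\infty$).

Let $\tau$ be the minimal $K$-type.
For $v\in\tau$ define $f_v\in I(\chi)$ by $f_v(y)=v^*(\tau(y)v)$ for $y\in K$, where $v^*$ is a rational projection to the lowest weight line.
We put
\begin{equation}\label{Wv}
W_v=\prod_{i<j}\LL_d(d,\chi_j\chi_i^{-1})\cdot J(f_v).
\end{equation}
A \emph{standard function} on a space of complex matrices is $\Phi=P\Phi_0$, where $\Phi_0(x)=\exp(-2\pi\tr x\,{}^t\bar x)$ and $P$ is a holomorphic polynomial over $\Qb$.
For finite $w$ we take $v=v^*=P=1$, and $\Phi_0$ is the characteristic function of the integral matrices.
The Fourier transform $\hat\Phi$ of a standard function is the complex conjugate of a standard function, and all such conjugates arise in this way.

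We normalize measures so that the next lemma holds exactly.
For finite $w$ this means that the groups of integral points have volume one.

\begin{lem}\label{lem:GJ}
Let $\eta\le\chi_n$ and let $\Phi=P\Phi_0$ be standard on $M_n(A)$.
Put $T_\Phi=\int_KP(y)\eta(y)\tau(y^{-1})\,dy$.
Then, in the domain of convergence,
\begin{align*}
\int_{G_n}\Phi(h)\eta(h)\nu(h)^{s+(n-1)d/2}\,h^{-1}f_v\,dh&=\LL_d(s,\eta\times\chi^{-1})\,f_{T_\Phi v},\\
\int_{G_n}\Phi(h)\eta(h)\nu(h)^{s+(n-1)d/2}\,\overline{hf_v}\,dh&=\LL_d(s,\eta\times\bar\chi)\,\overline{f_{T_\Phi^*v}}.
\end{align*}
This domain contains $\Re s\ge d$.
If $w\mid\infty$, every rational endomorphism of $\tau$ is of the form $T_\Phi$.
\end{lem}

\begin{proof}
We treat $w\mid\infty$; the other case is the same computation without polynomials.
After twisting, $\eta=1$ and $\tau$ is a polynomial representation.
The last assertion then follows from Schur orthogonality.

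Let $\iota:\rho\to I(\chi)$ be the embedding of any $K$-type, and extend $\rho$ holomorphically.
We have
\[
\int_KP(yh)\rho(y^{-1})\,dy=\rho(h)\int_KP(y)\rho(y^{-1})\,dy,
\]
first for $h\in K$ and then for all $h$.
So the first operator takes $\iota(v)$ to $\iota'(\int_KP(y)\rho(y^{-1})v\,dy)$, where
\[
\iota'(v)=\int_{G_n}\Phi_0(h)\nu(h)^{s+(n-1)d/2}\,h^{-1}\iota(\rho(h)v)\,dh
\]
is again $K$-equivariant.
In particular the operator preserves all isotypic components, and the second formula follows from the first by duality.

For $\rho=\tau$ the map $\iota'$ is a multiple of $\iota$.
To find the multiple, evaluate at the identity and write $h=yx$ with $y\in K$ and $x$ upper triangular in $\GL_{nd}(\C)$.
Since $v^*$ is an eigenvector of the upper triangular group, we get a product of Gaussian integrals and of the Tate integrals
\[
\int_{\C^\times}z^{l_i}\Phi_0(z)\chi_i(z)^{-1}|z|_\C^{s-j}\,d^\times z=L(s-j,\chi_i^{-1}),\qquad 0\le j<d.\qedhere
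\]
\end{proof}

\subsection{The recursion}
Let $\chi'=(\chi,\eta)$ with $\eta\le\chi_n$.
For $\Phi$ standard on $M_{n,n+1}(A)$ and $W=J(f)$, $f\in I(\chi)$, put
\begin{gather*}
\mathcal K(h,g)=\frac{\eta(g)\nu(g)^{nd/2}}{\eta(h)\nu(h)^{(n+1)d/2}}\int_{N_{n+1}}\Phi\bigl(h^{-1}(1_n,0)ug\bigr)\psi(u)^{-1}\,du,\\
\Theta(W,\Phi)(g)=\int_{N_n\bs G_n}W(h)\mathcal K(h,g)\,dh,\qquad g\in G_{n+1}.
\end{gather*}
Let $h_i$ and $g_i$ be the diagonal blocks in the Iwasawa decompositions of $h$ and $g$.
The integral over $u$ is a partial Fourier transform.
Thus $\mathcal K(h,g)$ is bounded by a monomial in the $\nu(h_i)$ and $\nu(g_i)$ times a rapidly decreasing function of the matrices
\begin{equation}\label{decay}
h_i^{-1}g_i,\qquad g_{i+1}^{-1}h_i\qquad(1\le i\le n).
\end{equation}
In particular $\Theta(W,\Phi)$ converges, and it is entire in $z$ if $\eta$ is replaced by $\eta\nu^z$.

\begin{lem}\label{lem:theta}
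If $w\mid\infty$, the $\Qb$-span of the $\Theta(W_v,\Phi)$ with $v$ rational consists of the $W_{v'}$ with $v'$ rational in the minimal $K$-type $\tau'$ of $I(\chi')$.
If $w$ is finite, then $\Theta(W_v,\Phi_0)=W_{v'}$ and $W_{v'}(1)=1$.
\end{lem}

\begin{proof}
Consider the Godement section
\[
f'(g)=\eta(g)\nu(g)^{nd/2}\int_{G_n}\Phi((0,h)g)\eta(h)\nu(h)^{(n+1)d/2}\,h^{-1}f_v\,dh
\]
of $\eta\times I(\chi)=I(\chi')$.
We have $J(f')=\Theta(J(f_v),\Phi)$.
Indeed, for $\eta\nu^z$ with $\Re z$ large this is a change of variables, and both sides are holomorphic for $\Re z\ge0$ (cf.\ \cite[\S7]{Ja}).

Twist so that $\eta$ is trivial on $K$.
By Lemma \ref{lem:GJ}, the restriction of $f'$ to the maximal compact subgroup is $y\mapsto\LL_d(d,\eta\times\chi^{-1})f_{Q((0,1_n)y)}$, where $Q(x)=\int_KP(hx)\tau(h^{-1})v\,dh$.
For $w\mid\infty$, these $Q$ span the rational $\tau$-valued polynomials with $Q(hx)=\tau(h)Q(x)$.
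By Cauchy's formula, such polynomials form the representation $\tau'$ under right translation.

For finite $w$ it remains to compute the value at $1$.
By \eqref{decay}, $\mathcal K(h,1)$ vanishes unless all $h_i^{\pm1}$ are integral.
Hence $W_{v'}(1)=W_v(1)$.
\end{proof}

For $W$ on $G_n$, and $W'$ on $G_{n+1}$ and on $G_n$ respectively, put
\begin{align*}
Z(s,W',W)&=\int_{N_n\bs G_n}W'(g)\overline{W(g)}\,\nu(g)^{s-d/2}\,dg,\\
Z(s,W,W',\Phi)&=\int_{N_n\bs G_n}W(g)\overline{W'(g)}\,\Phi(\ee_ng)\nu(g)^s\,dg.
\end{align*}

\begin{prop}\label{prop:local}
Let $v,v'$ be rational, $\Phi$ standard and $\Re s$ large.
\begin{enumerate}
\item[$(A_n)$] If $\chi_1'\ge\chi_1\ge\dots\ge\chi_n\ge\chi'_{n+1}$, then $Z(s,W_{v'},W_v)=c\,\LL_d(s,\chi'\times\bar\chi)$.
\item[$(B_n)$] If $\chi_1'\ge\chi_1\ge\dots\ge\chi'_n\ge\chi_n$, then $Z(s,W_v,W_{v'},\Phi)=c\,\LL_d(s,\chi\times\bar\chi')$.
\end{enumerate}
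In both cases $c$ is an algebraic number independent of $s$, and it is non-zero for some choice of the data.
For finite $w$ we have $c=1$.
\end{prop}

\begin{proof}
We insert the definition of $\Theta$ into the two integrals.
Take as variables the matrices \eqref{decay} and, for the second integral, the last block of $g$.
The integrand is rapidly decreasing in all of them, and $\nu(g)$ is a product of positive powers of their norms.
So the double integrals converge absolutely for large $\Re s$.
We integrate first over $g$, which unfolds to $G_n$.
We then replace $g$ by $hg$ and apply the second formula of Lemma \ref{lem:GJ}.

In the case $(B_n)$, take $\eta=\chi_n$ and $\Phi_1$ standard on $M_{n-1,n}(A)$.
The result is
\[
Z(s,\Theta(W,\Phi_1),W_{v'},\Phi)=\LL_d(s,\eta\times\bar\chi')\,\overline{Z(\bar s,W_{T^*_{\Phi_1\otimes\Phi}v'},W)}.
\]
In the case $(A_n)$, take $\eta=\chi'_{n+1}$ and $\Phi_1\otimes\Phi_2$ standard on $M_n(A)\oplus M_{n,1}(A)$.
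The integral over the last column of $u$ is $\nu(h)^d\hat\Phi_2(\ee_nh)$, and the result is
\[
Z(s,\Theta(W,\Phi_1\otimes\Phi_2),W_v)=\LL_d(s,\eta\times\bar\chi)\,\overline{Z\bigl(\bar s,W_{T^*_{\Phi_1}v},W,\overline{\hat\Phi_2}\bigr)}.
\]
By Lemma \ref{lem:theta} we get $(A_{n-1})\Rightarrow(B_n)\Rightarrow(A_n)$, and $(A_0)$ is trivial.
The non-vanishing is preserved at each step because the identity is one of the operators $T_\Phi$.
\end{proof}

\subsection{Test vectors at the remaining places}\label{sec:ram}
The next lemma is the argument of Gelfand and Kazhdan.

\begin{lem}\label{lem:Kir}
Let $w$ be any finite place, $\alpha$ a vector in a smooth representation of $G_n(E_w)$, and $C$ an open subgroup of $G_{n-1}(E_w)$.
There are a $\Qb$-linear combination $\alpha_1$ of $N_n$-translates of $\alpha$ and a compact open subgroup $C'\subset C$ with the following property.
For every $(N_n,\psi)$-equivariant functional $a$, the function $a(g\alpha_1)$ on $G_{n-1}$ is supported in $N_{n-1}C'$ and equals $a(\alpha)$ on $C'$.
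\end{lem}

\begin{proof}
Suppose that this has been achieved for the restriction to $G_{i-1}$, with a group $C_{i-1}$ of integral matrices.
For $i=1$ there is nothing to achieve.
Let $C''$ be a small principal congruence subgroup of $G_i$ fixing the current vector.
Convolve, along the $(i+1)$-st column of $N_n$, with the function whose Fourier transform is the characteristic function of $\ee_iC''$.
This multiplies the restriction to $G_i$ by the characteristic function of $P_iC''$.
So we may take $C_i=C_{i-1}C''$.
\end{proof}

\section{Whittaker coefficients and Petersson norms on $\GL_n(D)$}

\subsection{The first coefficient}
For $\varphi\in\Sigma$ let $W_\varphi$ be its $(N_n,\psi)$-Fourier coefficient.
By local uniqueness there is a linear form $a$ on $\M(\Sigma)$ such that
\[
W_{\alpha(v)}(g_\infty g_f)=W_v(g_\infty)\,a(g_f\alpha).
\]
In the same way, the unramified functions of \S\ref{sec:local} factor out at the places where all data are unramified.
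Differentiating and translating along $N_n$, one sees that $W_\varphi(g)$ is bounded by a fixed power of the height of $g$ times a rapidly decreasing function of the matrices $g_{i+1}^{-1}g_i\in D\otimes_E\A$.
Hence the unfolded integrals below converge absolutely for large $\Re s$.

Let $Q_i$ be the standard parabolic subgroup of type $(i,n-i)$.
As $D$ is a division algebra, $G_j(E)$ acts transitively on $D^j\setminus0$.
So the usual argument gives
\begin{equation}\label{Fourier}
\varphi(g)=\sum_{\gamma\in N_n(E)\bs P_n(E)}W_\varphi(\gamma g),
\end{equation}
provided that all constant terms $\varphi_{Q_i}$ vanish on $P_n(\A)g$.

Fix a finite place $w_1$ at which $D$, $\Pi$ and $\psi$ are unramified.
Let $\M^0$ be the space of $\alpha\in\M(\Sigma)$ all of whose $P_n(E_{w_1})$-translates vanish in the Jacquet modules for all $Q_i(E_{w_1})$.
It is stable under $P_n(E_{w_1})\times G_n(\A_f^{w_1})$, and it is rational for every rational structure.

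\begin{lem}\label{lem:cusp}
The form $a$ does not vanish on $\M^0$.
\end{lem}

\begin{proof}
We first show that $\M(\Sigma)/\M^0$ has no $(N_n(E_{w_1}),\psi)$-coinvariants.
Let $X_j\subset E_{w_1}^{nd}$ be the span of the last $jd$ basis vectors.
The quotient embeds in the sum of the representations induced from $P_n\cap Q_i$ to $P_n$ by the Jacquet modules.
These are spaces of sections over Grassmannians of subspaces $L$ with $X_1\subset L\ne X_n$.
The group $1+\Hom(X_n/L,L)$ acts trivially on the stalk at $L$.
Take $j$ maximal with $X_j\subset L$.
The subgroup $1+\Hom(X_n/L,X_j)$ lies in $N_n$, and $\psi$ is non-trivial on it because $X_{j+1}\not\subset L$.
The claim now follows from the localization principle \cite[\S6]{BZ} and the exactness of coinvariants.

Thus $\M^0$ and $\M(\Sigma)$ have the same twisted coinvariants.
In particular $\M^0\ne0$, and it is enough to show that $a\ne0$.
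Let $\alpha\in\M^0$ and $v\in\tau$ be non-zero.
By weak approximation, $\alpha(v)$ does not vanish identically on $G_n(\A^{w_1})$.
On this group \eqref{Fourier} applies.
\end{proof}

Put
\[
\W(\Sigma)=\{\alpha\in\M(\Sigma): a(g\alpha)\in\Qb\text{ for all }g\in G_n(\A_f)\}.
\]
If this space is non-zero, it is a rational structure.
For $d=1$ it is the one of \cite[\S4.1]{GHL}, extended to $\Qb$.
For $d>1$ its non-vanishing will be part of Proposition \ref{prop:key}.

\subsection{The norm of the Whittaker structure}

\begin{prop}\label{prop:Pet}
If $\W(\Sigma)\ne0$, then $R(\W(\Sigma))\sim\LL_d^*$.
\end{prop}

\begin{proof}
Choose $\alpha_1,\alpha_2\in\W(\Sigma)$ with $a(\alpha_i)=1$ and $\alpha_1\in\M^0$.
Let $S$ be a finite set of finite places, containing $w_1$, outside which all data are unramified.
Modify $\alpha_1$ at each $w\in S$ by Lemma \ref{lem:Kir}, with $C$ fixing $\alpha_2$.
For $w\in S$ let $\Phi_w$ be the characteristic function of $\ee_nC_w$, where $C_w\subset G_n(E_w)$ is a compact open subgroup fixing $\alpha_1$ and $\alpha_2$.
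Elsewhere let $\Phi_w=\Phi_0$.
Let $\varphi_i=\alpha_i(v)$ with $v\ne0$ rational, and put
\begin{gather*}
\vartheta(g)=\sum_{\xi\in D^n\setminus0}\Phi(\xi g),\\
\mathcal Z(s)=\int_{G_n(E)\bs G_n(\A)}\varphi_1(g)\overline{\varphi_2(g)}\vartheta(g)\nu(g)^s\,dg.
\end{gather*}

We first prove convergence.
Let $x\in A_G$, and let $g$ lie in a Siegel set of $G_n(\A)^1$, with torus part $\diag(y_1,\dots,y_n)$.
Thus $y_i\gg y_{i+1}$ and $\prod y_i=1$.
Let $\vartheta_j$ be the sum over those $\xi$ whose first non-zero entry is the $j$-th, and put $\Delta=[D:\Q]$.
For every large $B$, counting lattice points gives
\begin{align*}
\vartheta_j(xg)&\ll(1+xy_j)^{-B}\prod_{i\ge j}(xy_i)^{-\Delta}\\
&\ll x^{-n\Delta}(1+x)^{n\Delta-B}(y_1/y_j)^B.
\end{align*}
Suppose that $\vartheta_j(xg)\ne0$.
Then $\gamma g_{w_1}\in P_n(E_{w_1})C_{w_1}$ for some $\gamma$ in $\diag(1_{j-1},G_{n-j+1}(E))$.
As $\alpha_1\in\M^0$, we get
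\[
(\varphi_1)_{Q_i}(g)=(\varphi_1)_{Q_i}(\gamma g)=0\qquad\text{for all }i<j.
\]
On the Siegel set, the forms in $\Sigma$ are bounded by multiples of the square-integrable function $\Xi=\delta^{1/2}(y_1/y_n)^{-\epsilon}$, where $\delta$ is the modulus character and $\epsilon>0$ is small \cite[I.4.1, I.4.11]{MW}.
Moreover $\varphi_1-(\varphi_1)_{Q_i}\ll(y_i/y_{i+1})^{-B'}\Xi$ for all $B'$ \cite[I.2.10]{MW}.
Taking $i<j$ with $y_i/y_{i+1}$ maximal, we conclude that
\[
\varphi_1(g)\vartheta(xg)\ll x^{-n\Delta}(1+x)^{n\Delta-B}\,\Xi(g).
\]
Now $x^{n\Delta}=\nu(x)^d$, and $x^{n\Delta}\vartheta(xg)\to\int\Phi\in\Qb^\times$ as $x\to0$.
So $\mathcal Z(s)$ converges for $\Re s>d$, and dominated convergence gives
\[
\lim_{s\downarrow d}(s-d)\mathcal Z(s)=c_1\langle\varphi_1,\varphi_2\rangle,\qquad c_1\in\Qb^\times.
\]

On the other hand, unfold $\vartheta$.
The expansion \eqref{Fourier} holds for $\varphi_1$ on the support of $\Phi(\ee_ng)$.
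So for large $\Re s$, Proposition \ref{prop:local} gives
\begin{align*}
\mathcal Z(s)&=\int_{N_n(\A)\bs G_n(\A)}W_{\varphi_1}(g)\overline{W_{\varphi_2}(g)}\Phi(\ee_ng)\nu(g)^s\,dg\\
&=c_2\,\LL_d^S(s,\Pi\times\Pi^\vee)
\end{align*}
with $c_2\in\Qb$.
We have $c_2\ne0$, because the integral at $S$ is a volume and the archimedean integral is positive.
Finally, the factors $L(j,\Pi_w\times\Pi_w^\vee)$ with $w\in S$ and $j\ge1$ lie in $\Qb^\times$ (cf.\ \cite[\S4.3]{GHL}).
\end{proof}

\section{From cusp forms to residues of Eisenstein series}

\subsection{Transport of rational structures}
Let $\sigma$ be a cuspidal representation of $G_m(\A)$ with $\JL(\sigma)=\Sp(\Pi,k)$, and assume that $l_{w,i}-l_{w,i+1}\ge2d$.
Put $e=d/k$, so that $n=me$.
Let $Q=MU$ be the standard parabolic subgroup of $G_n$ with $M=G_m^e$.
For $z\in\C^e$ with $\sum z_i=0$ let $\mathcal I(z)=\sigma\nu^{z_1}\times\dots\times\sigma\nu^{z_e}$.
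Let $\Lambda$ be the point with $z_i-z_{i+1}=k$.

The type $\tau_\Sigma$ occurs once in $\mathcal I(z)_\infty$.
So a rational $(K_\infty\cap M)$-projection $\tau_\Sigma\to\tau_\sigma^{\otimes e}$ identifies
\begin{equation}\label{ind}
\Hom_{K_\infty}(\tau_\Sigma,\mathcal I(z))=\Ind_{Q(\A_f)}^{G_n(\A_f)}\bigl(\M(\sigma)^{\otimes e}\nu^z\bigr).
\end{equation}
For $z=\pm\Lambda$, a rational structure $\N$ on $\sigma$ induces one on this space.

The long intertwining operator is
\[
\prod_{i<j}\frac{\LL_k(z_i-z_j,\Pi\times\Pi^\vee)}{\LL_k(z_i-z_j+k,\Pi\times\Pi^\vee)}\cdot\bigotimes_w\mathsf N_w(z),
\]
where $\mathsf N_w$ fixes the spherical vector for almost all $w$.
We claim that each $\mathsf N_w$ is holomorphic, non-zero and rational on \eqref{ind} at $z=\Lambda$.

Let $w$ be finite.
The standard modules in the character expansion of $\Sp(\Pi,k)_w$ have exponents in $(-k/2,k/2)$.
By the character identity, so do the Langlands data of $\sigma_w$.
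Hence the local intertwining integrals converge at $\Lambda$, and they are non-zero.
Their matrix entries are rational functions of the $q_w^{-z_i}$, whose series expansions have finite sums of algebraic numbers as coefficients.
So their values at $\Lambda$ are algebraic.
For $w\mid\infty$, embed into a principal series and factor into operators of rank one.
Each of these acts on the minimal $K$-type by a ratio of $L$-factors, up to $\Qb^\times$.
This proves the claim.

Let $\mathcal E(f)$ be the value at $\Lambda$ of $\prod_i(z_i-z_{i+1}-k)$ times the Eisenstein series of $f$.
Only the long Weyl element inverts all simple roots.
So the constant term along $Q$ is
\begin{equation}\label{ct}
\mathcal E(f)_Q=\varrho\,\mathsf N(\Lambda)f\in\mathcal I(-\Lambda),\qquad\varrho=(\LL_k^*)^e/\LL_d^*.
\end{equation}
By Langlands' criterion and strong multiplicity one, the $\mathcal E(f)$ make up $\Sigma$.

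Let $\N^{[e]}$ be the set of $\alpha\in\M(\Sigma)$ whose constant term is rational with respect to $\N$.
By \eqref{ct} it is a rational structure, consisting of the $\varrho^{-1}\mathcal E(f)$ with $f$ rational.
We have $(c\N)^{[e]}=c^e\N^{[e]}$.
Since $\C^\times/\Qb^\times$ is uniquely divisible, $\N\mapsto\N^{[e]}$ is a bijection between the rational structures on $\sigma$ and those on $\Sigma$.

\subsection{Norms and cohomology classes}
The second part of the next proposition is modelled on the work of Rohlfs and Speh \cite{RS} on residual classes in the lowest degree.

\begin{prop}\label{prop:res}
We have
\[
R(\N^{[e]})/\LL_d^*\sim\bigl(R(\N)/\LL_k^*\bigr)^e\qquad\text{and}\qquad\B_b(\sigma)^{[e]}=\B_b(\Sigma).
\]
\end{prop}

\begin{proof}
Let $\mathsf M(x,z)$ be the intertwining operator of a permutation $x$.
Up to an algebraic factor, the inner product of two truncated Eisenstein series is \cite[\S4]{Ar}
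\[
\sum_{x,x'}\frac{\exp\langle xz+x'\bar z',T\rangle}{\prod_\gamma\langle xz+x'\bar z',\gamma^\vee\rangle}\,\langle\mathsf M(x,z)f,\mathsf M(x',z')f'\rangle,
\]
where $\gamma$ runs over the simple roots of $Q$.
Take the residue at $z'=\Lambda$, which leaves only the long element $x'$.
Then take the residue at $z=\Lambda$ along a generic line.
The term $x=1$ gives $\langle f,\mathcal E(f')_Q\rangle$.
The others give polynomials in $T$ times $\exp\langle x\Lambda-\Lambda,T\rangle$, and tend to $0$ as $T\to\infty$.
Thus $\langle\mathcal E(f),\mathcal E(f')\rangle$ is a non-zero algebraic multiple of $\varrho\langle f,\mathsf N(\Lambda)f'\rangle$.
Hence $R(\N^{[e]})\sim\varrho^{-1}R(\N)^e$, which is the first assertion.

Let $0\ne\alpha\in\B_b(\Sigma)$.
The restriction of $[\omega_\alpha^b]$ to the face of the Borel--Serre boundary attached to $Q$ is rational.
It is represented by the constant term, a cocycle with values in $\mathcal I(-\Lambda)\nu^u\otimes V^\vee$.
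All $K_\infty$-types of $\mathcal I(-\Lambda)$ contain the weight $\lambda$.
By \eqref{nolow} this complex vanishes below degree $b$, so the cocycle is not a coboundary.

The cohomology of the face is induced from the cohomology of $M$ with coefficients in $H^*(\operatorname{Lie}U,V^\vee)$.
This identification and Kostant's decomposition are rational (cf.\ \cite[Ch.\ 4]{HR}).
By \cite[III.3.3]{BW}, a single Kostant constituent contributes to $\mathcal I(-\Lambda)$.
The degree $b$ corresponds to the lowest degree in which the relevant twist of $\sigma^{\otimes e}$ has cohomology.
The cocycle on $M$ is obtained by restricting the constant term and projecting to this constituent, and both operations are rational maps of finite-dimensional spaces.
It is therefore a non-zero algebraic multiple of the bottom degree cocycle attached to the constant term of $\alpha$ through \eqref{ind}.
By the K\"unneth formula, $\alpha\in\B_b(\sigma)^{[e]}$.
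An inclusion between rational structures is an equality.
\end{proof}

\section{A relation between the periods of $\sigma$ and those of $\Pi$}

\subsection{Modular symbols for $G_{n+1}\times G_n$}
Let $\kappa\ge d/2$ be an integer.
Let $\Pi'$ and $\Pi$ be cuspidal representations of $\GL_{n+1}(\A)$ and $\GL_n(\A)$, of types $l'$ and $l$ with the same parity, such that
\begin{equation}\label{inter}
l'_{w,i}-l_{w,i}\ge2\kappa,\qquad l_{w,i}-l'_{w,i+1}\ge2\kappa.
\end{equation}
Objects attached to $\Pi'$ carry a prime.

\begin{prop}\label{prop:RS}
Assume that $\Sigma'$ is cuspidal.
Let $\alpha'\in\B_b(\Sigma')$ and $\alpha\in\B_b(\Sigma)$, and suppose that they, as well as $D$ and $\psi$, are unramified outside $S$.
Then for every integer $s$ with $d-\kappa\le s\le\kappa$ we have
\[
a(\alpha')\,\overline{a(\alpha)}\,\LL_d^S(s,\Pi'\times\Pi^\vee)\in\Qb.
\]
\end{prop}

\begin{proof}
Modify $\alpha'$ at the places in $S$ by Lemma \ref{lem:Kir}, with $C$ fixing $\alpha$.
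This does not change $a(\alpha')$.
By \eqref{Fourier} and Proposition \ref{prop:local},
\begin{multline}\label{global}
\int_{G_n(E)\bs G_n(\A)}\alpha'(v')(g)\,\overline{\alpha(v)(g)}\,\nu(g)^{s-d/2}\,dg\\
=c(v'\otimes\bar v)\,a(\alpha')\overline{a(\alpha)}\,\LL_d^S(s,\Pi'\times\Pi^\vee),
\end{multline}
where $c$ is a non-zero rational $K_\infty$-invariant functional on $\tau'\otimes\bar\tau$.
This holds for all $s$, since the left-hand side is entire.

We can choose $u'$ and $u$ in \eqref{beta} with $u'+u=s-d/2$.
Then $|u'+u|\le\kappa-d/2$, and \eqref{inter} gives $\beta'^\pm_{w,i}\ge\beta^\mp_{w,i}\ge\beta'^\pm_{w,i+1}$.
By the branching law, there are non-zero rational $\GL_{nd}$-invariant vectors $\xi_w^\pm\in V'^\pm_w\otimes(V_w^\mp)^\vee$.
Their tensor product $\xi\in V'\otimes\bar V$ is invariant under $G_n(E\otimes\R)$.

At each level, $G_n(E)\bs G_n(\A)/K_\infty$ maps properly to $\SSS_{n+1}$, and its dimension is $rn^2d^2=b'+b$.
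Integrate $\omega^{b'}_{\alpha'}\wedge\overline{\omega^b_\alpha}$, contracted with $\xi$, over this space.
By Proposition \ref{prop:Betti} and \cite{Bo}, this is the pairing of a rational class with compact support and a rational class.
So it is algebraic.
It is also the value of \eqref{global} on the rational $K_\infty$-invariant vector
\[
y=(\mathrm{pr}_{b'}\otimes\overline{\mathrm{pr}}_b)(X\otimes\xi)\in\tau'\otimes\bar\tau,
\]
where $X\in\wedge^{b'}\p'\otimes\wedge^b\p$ is the image of the volume element.
It remains to show that $c(y)\ne0$.
As in \cite{Su1,Su2}, this comes from an open orbit.

The group $\GL_{nd}$ has an open orbit on the product of the flag varieties of type $(d,\dots,d)$ for $\GL_{(n+1)d}$ and $\GL_{nd}$, which has dimension $n^2d^2$.
This is classical for $d=1$, and follows in general by tensoring the tangent map with $M_d$.
By the Borel--Weil theorem, the invariants in $\tau'\otimes\bar\tau$ therefore form a line.
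So it suffices to show that $y\ne0$.

Consider the highest weight component of $\gamma y$ as a function of $\gamma$ in the complexification of $K'_\infty\times K_\infty$.
It is a product of regular functions, one for $X$ and one for each $\xi_w^\pm$.
The first is non-zero because of the open orbit.
The others are non-zero because each $\xi_w^\pm$ lies in an irreducible representation.
Hence the product is non-zero.
\end{proof}

\subsection{Comparison with the split group}
From now on $\kappa=\lceil d/2\rceil$.
Our regularity condition is
\begin{equation}\label{reg}
d=1,\qquad\text{or}\qquad l_{w,i}-l_{w,i+1}\ge4\kappa\ \text{ for all }w,i.
\end{equation}
For $k=1$, formula \eqref{beta} shows that this is the condition on $\mu$ in the introduction.
Applying the preceding definitions to the algebra $E$, we define $p_b(\Pi)\in\C^\times/\Qb^\times$ by $\W(\Pi)=p_b(\Pi)\B_b(\Pi)$.

\begin{prop}\label{prop:key}
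Under \eqref{reg} we have $\W(\Sigma)=p_b(\Pi)^d\,\B_b(\Sigma)$.
\end{prop}

\begin{proof}
We may assume that $d>1$.
Call $\Pi$ \emph{good} if $a(\B_b(\Sigma))\subset p_b(\Pi)^{-d}\Qb$.
This is equivalent to the assertion.
For $n=1$ the forms are multiples of a character and the classes have degree $0$.
So $p_b(\Pi)\sim1$ and $\Pi$ is good.

Let $(\Pi',\Pi)$ satisfy \eqref{inter}, with $\Sigma'$ cuspidal.
We claim that $\Pi$ is good if and only if $\Pi'$ is.
Take any $\alpha'\in\B_b(\Sigma')$ and $\alpha\in\B_b(\Sigma)$.
Take $\alpha_0'\in\B_b(\Pi')$ and $\alpha_0\in\B_b(\Pi)$ with non-zero first coefficients.
Choose a Hecke character $\eta$ of finite order which is highly ramified wherever one of these vectors, $D$ or $\psi$ is ramified.
Let $S$ be the set of places where $\eta$ ramifies.
The factors of $L(s)=L(s,\Pi'\eta\times\Pi^\vee)$ at $S$ are then equal to $1$.
Moreover, $L(s)\ne0$ for $s\in\Z$, by the non-vanishing for $\Re s\ge1$ and the functional equation.

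Apply Proposition \ref{prop:RS} to $(\Pi'\eta,\Pi)$, once for $D$ and $d$ times for the algebra $E$ with the same $\kappa$.
We get
\begin{gather*}
a(\alpha')\overline{a(\alpha)}\prod_{j=0}^{d-1}L(\kappa-j)\in\Qb,\\
a(\alpha_0')\overline{a(\alpha_0)}\,L(\kappa-j)\in\Qb^\times\qquad(0\le j<d).
\end{gather*}
Hence $a(\alpha')\overline{a(\alpha)}\in\bigl(p_b(\Pi')\overline{p_b(\Pi)}\bigr)^{-d}\,\Qb$ for all $\alpha'$ and $\alpha$.
Both forms $a$ are non-zero by Lemma \ref{lem:cusp}, and the claim follows.

Next, in every rank $j$ and for every type there is a cuspidal $\Pi'$ with $\Sigma'$ cuspidal.
Indeed, let $F'/F$ be a totally real cyclic extension of degree $j$ in which the places below the ramification of $D$ split completely.
The CM field $EF'$ has unitary Hecke characters with any prescribed components $(z/\sqrt{z\bar z})^l$.
Their automorphic inductions \cite{AC} realize every type, and they are cuspidal because the exponents at each $w$ are distinct.
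They are induced from the Borel subgroup where $D$ ramifies, so \S\ref{sec:JL} applies.
Call these representations auxiliary.

If $l$ has rank $j$ and satisfies \eqref{reg}, then so do the types
\[
(l_1+2\kappa,\dots,l_j+2\kappa,\ l_j-2\kappa)\quad\text{and}\quad(l_1-2\kappa,\dots,l_{j-1}-2\kappa).
\]
Each of them is related to $l$ as in \eqref{inter}.
Using the second type and induction on the rank, we see that all auxiliary representations satisfying \eqref{reg} are good.
Using the first, we see that $\Pi$ is good.
\end{proof}

Now let $\sigma$ be cuspidal and assume \eqref{reg}.
We define the \emph{Whittaker rational structure} $\W(\sigma)$ and the periods $p_q(\sigma)\in\C^\times/\Qb^\times$ by
\[
\W(\sigma)^{[e]}=\W(\Sigma),\qquad\W(\sigma)=p_q(\sigma)\,\B_q(\sigma)\quad(q=b,t).
\]
Thus a form in $\Sigma$ has algebraic Whittaker coefficients exactly when its constant term is rational with respect to $\W(\sigma)$.
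This characterization of $\W(\sigma)$ involves neither cohomology nor $L$-values.
For $d=1$ and $u=0$, the comparison structure of \cite[\S4.2]{GHL} in degree $q$ is spanned over $\Qb$ by $p_q(\Pi)^{-1}$ times the cocycle $X\otimes\xi\mapsto W_{\mathrm{pr}_q(X\otimes\xi)}$.

\begin{thm}\label{thm:JL}
Let $\sigma$ be a cuspidal representation of $G_m(\A)$ with $\JL(\sigma)=\Sp(\Pi,k)$, where $\Pi$ is of a type satisfying \eqref{reg}.
Then
\[
p_b(\sigma)\sim p_b(\Pi)^k,\qquad p_b(\sigma)\,\overline{p_t(\sigma)}\sim R(\W(\sigma))\sim\LL_k^*.
\]
In particular, if $k=1$, then $p_q(\sigma)\sim p_q(\Pi)$ and $R(\B_q(\sigma))\sim R(\B_q(\Pi))$ for $q=b,t$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:res} and \ref{prop:key}, $\W(\Sigma)=(p_b(\Pi)^k\B_b(\sigma))^{[e]}$.
This is the first relation.
Propositions \ref{prop:Pet} and \ref{prop:res} give $R(\W(\sigma))\sim\LL_k^*$, and the remaining relation follows from \eqref{PD}.
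For the last statement, apply these relations to $\Pi$ as well.
\end{proof}

\section{A cohomological interpretation of the Asai $L$-values}

In this section $\Pi^\theta\cong\Pi^\vee$ and $\varepsilon=(-1)^{l_{w,i}}$.
Let $\eta_{E/F}$ be the quadratic character of $E/F$.
Twisting by a unitary Hecke character which extends $\eta_{E/F}$ changes $\varepsilon$ and interchanges the two Asai $L$-functions.
It preserves all our rational structures.
So we may always assume that $\varepsilon$ has a convenient sign.

\subsection{The archimedean period}\label{sec:arch}
Here $d=1$, $\varepsilon=(-1)^{n-1}$ and $u=0$, as in \cite{GHL}.
That paper uses the character $\psi(\delta\,\cdot)$, where $\delta\in E^\times$ and $\theta\delta=-\delta$.
This translates Whittaker functions by an element of $\GL_n(E)$ and changes Jacquet integrals by algebraic factors, so it does not affect $\W(\Pi)$.

Let $\ell_\infty$ be the functional of \cite[\S6.4]{GHL}.
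At each archimedean place it is, up to an algebraic factor,
\[
\ell_\infty(W)=\frac{\Gamma_\R(n)}{L(1,\Pi_w,\As^\varepsilon)}\int_{N_{n-1}(\R)\bs\GL_{n-1}(\R)}W(h)\operatorname{sgn}(\det h)^{n-1}\,dh.
\]
Wang \cite[Thm.\ 1.1 and \S3]{Wan} shows that for $W=J(f)$ the integral equals $\Gamma_\R(n)^{-1}\int_{\SO(n)}f(y)\,dy$, up to a non-zero algebraic factor coming from the normalizations.
Since $\Gamma_\R(1)=1$, the factor $L(1,\Pi_w,\As^\varepsilon)$ is the product in \eqref{Wv}.
Hence
\[
\ell_\infty(W_v)=c\int_{\SO(n)^r}f_v(y)\,dy,\qquad c\in\Qb^\times.
\]

Let $X\in\wedge^t\p$ be a rational generator of the top exterior power of the image of the symmetric matrices.
Let $\xi\in V$ be the rational $\GL_n(\R)^r$-invariant vector given by the contravariant forms on $V_w^+=V_w^-$.
Put $v_0=\mathrm{pr}_t(X\otimes\xi)$.
The symmetric matrices are complementary to $\uu^-$, and $\xi$ has a non-zero highest weight component.
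So $v_0\ne0$.
This vector is fixed by $\SO(n)^r$, and $\mathfrak{so}_n$ is complementary to the upper triangular matrices.
Hence $v^*(v_0)\ne0$, and
\begin{equation}\label{nonzero}
\ell_\infty(W_{v_0})\in\Qb^\times.
\end{equation}
In particular, Hypothesis 6.1 of \cite{GHL} holds.

\subsection{The main theorem}

\begin{thm}\label{thm:Asai}
Let $D$ be any central division algebra over $E$.
Let $\sigma$ be a cuspidal representation of $G_m(\A)$ with $\JL(\sigma)=\Sp(\Pi,k)$, where $\Pi$ is conjugate self-dual and of a type satisfying \eqref{reg}.
Then
\begin{align*}
p_b(\sigma)&\sim L(1,\Pi,\As^{-\varepsilon})^k,\\
p_t(\sigma)&\sim\Res_{s=1}L(s,\Pi,\As^\varepsilon)\cdot\prod_{j=2}^k\frac{L(j,\Pi\times\Pi^\vee)}{L(1,\Pi,\As^{-\varepsilon})}.
\end{align*}
In particular, \eqref{main} and \eqref{norm} hold if $\JL(\sigma)$ is cuspidal.
\end{thm}

\begin{proof}
By \eqref{nonzero} and \cite[Thm.\ 6.4]{GHL}, we have $p_t(\Pi)\sim\Res_{s=1}L(s,\Pi,\As^\varepsilon)$.
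Both Asai $L$-functions are real on the real axis, because $\bar\Pi\cong\Pi^\theta$.
So Theorem \ref{thm:JL} for $\Pi$, together with \eqref{factor}, gives $p_b(\Pi)\sim L(1,\Pi,\As^{-\varepsilon})$.
Now apply Theorem \ref{thm:JL} to $\sigma$.
For \eqref{norm}, note that $R(\B_b(\sigma))\sim R(\W(\sigma))/|p_b(\sigma)|^2$.
\end{proof}

\subsection{Arbitrary weights}
Suppose that $G_m$ is the base change of an inner form $H$ of $\GL_n$ over $F$ which is split at the real places.
Let $\mathcal P$ be the period integral over $A_GH(F)\bs H(\A_F)$, twisted by $\eta_{E/F}$ if $\varepsilon=-1$.

\begin{thm}\label{thm:allweights}
Let $\JL(\sigma)=\Pi$ be cuspidal, conjugate self-dual and of any type $l$.
If $\mathcal P$ is non-zero on $\sigma$, then \eqref{norm} holds.
In particular, \eqref{norm} holds in all weights if $d$ is odd and $D^\theta\cong D$.
\end{thm}

\begin{proof}
In the last case $D$ descends to a division algebra of odd index over $F$, and $\mathcal P\ne0$ by \cite[Thm.\ 1.1]{MOY}.
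By \eqref{PD} we have $R(\B_b(\sigma))R(\B_t(\sigma))\sim1$.
Since \eqref{norm} holds for $\Pi$ in all weights, it suffices to prove that $R(\B_t(\sigma))\sim R(\B_t(\Pi))$.

After conjugating by algebraic matrices, we may assume that $H(F\otimes\R)=\GL_n(\R)^r$.
By uniqueness of the archimedean functional \cite{AG} and \eqref{nonzero}, we have $\mathcal P=\ell_\infty\otimes\mathcal P_f$, where $\mathcal P_f(\alpha)$ is a non-zero algebraic multiple of $\mathcal P(\alpha(v_0))$.
The latter is the integral of $\omega^t_\alpha$ over the cycle defined by $H$.
So $\mathcal P_f$ is non-zero and takes algebraic values on $\B_t(\sigma)$.
Next, $\varphi\mapsto\overline{\varphi\circ\theta}$ preserves $\sigma$ and takes rational classes to rational classes.
So on $\B_t(\sigma)$, the pairing
\[
\mathcal Q(\varphi_1,\varphi_2)=\int\varphi_1(g)\varphi_2(\theta g)\,dg
\]
takes values in $R(\B_t(\sigma))\Qb$.

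Twist so that $\varepsilon=1$, and consider $\sigma\nu^s\times\sigma\nu^{-s}$ on $G_{2m}(\A)$.
Let $I(f)$ be the closed intertwining period, obtained by integrating $\mathcal P\otimes\mathcal P$.
Let $\mathcal J(f,s)$ be the open one, obtained by integrating $\mathcal Q$.
We use the following results of \cite{MOY}, which are summarized in \S1.4 of that paper.
\begin{enumerate}
\item The function $\mathcal J(f,s)+s^{-1}\bigl(\exp(sT)I(f)-\exp(-sT)I(\mathsf M(s)f)\bigr)$ is the period of a truncated Eisenstein series, and so is holomorphic at $s=0$.
Moreover, $\mathcal J$ has a pole at $s=0$ when $\mathcal P\ne0$.
\item For factorizable $f$,
\[
\mathcal J(f,s)=\frac{L(2s,\Pi,\As^+)}{L(1+2s,\Pi,\As^-)}\prod_v\mathcal J_v^\natural(f_v,s).
\]
Here $\mathcal J_v^\natural$ is the local open period divided by the local ratio of $L$-factors, and almost all factors are $1$.
\item Each $\mathcal J_v^\natural$ is holomorphic at $s=0$.
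\end{enumerate}
Since $\sigma\times\sigma$ is irreducible, $\mathsf M(0)=\pm1$.
So (1) gives $\Res_{s=0}\mathcal J=-2I$.

For finite $v$, rational $f_v$ and a rational local pairing, $\mathcal J_v^\natural(f_v,s)$ is a rational function of $q_v^{-s}$ over $\Qb$.
Indeed, the coefficients in the series expansion of the local period are finite sums of algebraic numbers.
Choose $f_\infty$ with non-zero closed period $I_\infty(f_\infty)$.
Choose the finite part of $f$ to be rational for $\B_t(\sigma)$, again with non-zero closed period.
Then
\[
I_\infty(f_\infty)\sim R(\B_t(\sigma))\,\frac{\Res_{s=0}L(s,\Pi,\As^+)}{L(1,\Pi,\As^-)}\,\mathcal J^\natural_\infty(f_\infty,0).
\]
The same relation holds for $\Pi$ and the split group, with the same $f_\infty$.
Comparing the two proves the theorem.
\end{proof}

\begin{rem}
For $n=1$ we have $k=d$, and $\sigma$ is a character of $D^\times$.
Theorem \ref{thm:JL} then says that the arithmetic quotients of $D^\times$ have volume $\Res_{s=1}\zeta_E^*(s)\cdot\zeta_E^*(2)\cdots\zeta_E^*(d)$ up to $\Qb^\times$, where $\zeta_E^*$ is the completed zeta function.
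This agrees with the classical formula.
\end{rem}

\end{document}
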